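# A short proof of the existence of singular limits for $\Delta^2u=\rho^4e^u$ in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraket, Dammak, Ouni and Pacard proved that the Navier problem for $\Delta^2u=\rho^4e^u$ in a domain of $\mathbb R^4$ has solutions blowing up at any nondegenerate critical point of a renormalized energy. We give a short, self-contained proof. The unknown is the rescaled density $\rho^4e^u$, viewed in a fixed $L^2$ space. The linear problem then becomes a triangular $3\times3$ system, whose invertibility follows from a one-variable integral equal to $7/9$.

## 1. Introduction

Let $\Omega\subset\mathbb R^4$ be a smooth bounded domain. We consider
$$
\Delta^2u=\rho^4e^u\ \text{ in }\Omega,\qquad u=\Delta u=0\ \text{ on }\partial\Omega. \tag{1}
$$
Let $G(x,\cdot)$ solve $\Delta^2G(x,\cdot)=64\pi^2\delta_x$ with the same boundary conditions, and let $R(x,y)=G(x,y)+8\log|x-y|$. For distinct points $\xi_1,\dots,\xi_m\in\Omega$, put
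$$
W(\xi)=\sum_jR(\xi_j,\xi_j)+\sum_{j\ne k}G(\xi_j,\xi_k).
$$

**Theorem.** *Let $X=(x^1,\dots,x^m)$ be a nondegenerate critical point of $W$ or, more generally, an isolated critical point at which $\nabla W$ has nonzero local Brouwer degree. Then there are $\rho_0>0$ and a family $(u_\rho)_{0<\rho<\rho_0}$ of smooth positive solutions of (1) such that, as $\rho\to0$,*
$$
u_\rho\to\sum_{j=1}^mG(x^j,\cdot)\quad\text{in }C^n_{\rm loc}(\Omega\setminus\{x^1,\dots,x^m\})\text{ for every }n.
$$

A nondegenerate critical point has degree $\pm1$, so this contains Theorem 1.1 of [1], which asserts $C^{4,\alpha}_{\rm loc}$ convergence in the nondegenerate case. As in [1], whose proof ends with Schauder's theorem for each fixed $\rho$, a family means one solution for every $\rho\in(0,\rho_0)$.

### Known proofs

I know of two earlier methods.

* **Gluing.** Baraket, Dammak, Ouni and Pacard [1] classify the bounded kernel of the operator linearized at the standard bubble. They use Fredholm theory in weighted Hölder spaces to solve nonlinear problems inside and outside small balls. They then match four Cauchy data on each interface.
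* **Variational reduction.** Clapp, Muñoz and Musso [4] treat minimax critical values of $-W$, and allow a coefficient in front of $e^u$. Their main linear estimate [4, Proposition 3.1] uses the kernel classification of [1] and a series of a priori estimates in weighted norms, starting with a compactness and contradiction argument. They also need a $C^1$ expansion of the reduced energy.

The second method was extended to polyharmonic equations by Morlando [10]. Chen and Deng [3] recently used it for a nonlocal variant of (1), under the degree hypothesis above. The two-dimensional predecessors of these results include [2, 6, 7].

### What is new

The contribution is the proof. It replaces the analysis above by two elementary lemmas: a direct inversion of the linear operator (Lemma 1), and one Taylor expansion of $G$ (Lemma 2). One contraction and Brouwer degree finish the argument.

The proof needs no kernel classification, expansion in spherical harmonics, Fredholm theory, weighted Hölder estimates or argument by contradiction. There is no matching of Cauchy data and no energy expansion, and the correction is never differentiated with respect to the points. I do not reprove the minimax results of [4].

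Several ingredients are borrowed. The outer scheme is that of Lyapunov and Schmidt, with Schmidt's device of adding a finite-rank projection. The scales are chosen as in [1, 4]. Stereographic projection is applied to the linearized differential operator in [1], and to a related integral operator in [5]. Taking the density as the unknown is familiar from vortex problems [11].

### Standard facts

We use only the following linear elliptic theory; see [8, 9].

**(F1)** $G$ is symmetric, $0<G(x,y)\le C(1+|\log|x-y||)$, and $R$ is smooth on $\overline\Omega\times\Omega$.

Indeed, $G(x,y)=64\pi^2\int_\Omega g(x,t)g(t,y)\,dt$, where $g$ is the Dirichlet Green function of $-\Delta$ and $0<g(x,y)\le C|x-y|^{-2}$. Also, $R(\cdot,y)$ is biharmonic, with boundary data depending smoothly on $y\in\Omega$.

**(F2)** The map $F\mapsto u=\int_\Omega G(\cdot,y)F(y)\,dy$ is bounded from $L^2(\Omega)$ to $H^4(\Omega)\subset C^1(\overline\Omega)$, and from $C^{n,\alpha}(\overline\Omega)$ to $C^{n+4,\alpha}(\overline\Omega)$. It solves $\Delta^2u=64\pi^2F$ with $u=\Delta u=0$ on $\partial\Omega$.

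**(F3)** For balls $B'\Subset B$ and $n\ge0$,
$$\|v\|_{C^{n+3}(B')}\le C\big(\|v\|_{C^0(B)}+\|\Delta^2v\|_{C^n(B)}\big).$$

## 2. The linear problem

On $\mathbb R^4$ define
$$
\ell(z)=4\log(1+|z|^2),\qquad d\sigma=\frac6{\pi^2}e^{-\ell(z)}dz,\qquad p(z)=\frac{(2z,\ |z|^2-1)}{1+|z|^2}\in S^4 .
$$
The inverse stereographic projection $p=(p_1,\dots,p_5)$ carries $\sigma$ to the uniform probability measure on $S^4$. Note that $\int|z|^3d\sigma<\infty$.

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\sigma)$, and set $\bar f=\int f\,d\sigma$ and $q=p_5$. The functions $1,\sqrt5p_1,\dots,\sqrt5p_5$ are orthonormal. Let $\Pi$ be the orthogonal projection onto the span of $p_1,\dots,p_4$, and let
$$
Nf(z)=-8\int\log|z-w|\,f(w)\,d\sigma(w).
$$
These operations act componentwise on $\mathcal H=L^2(\sigma)^m$. We identify $\mathbb R^m$ with the constant functions in $\mathcal H$.

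**Lemma 1.**

(a) *We have $N1=-\ell$ and $|Nf(z)|\le C(1+\ell(z))\|f\|$.*

(b) *For every real $m\times m$ matrix $M$, the operator*
$$
Lf=f-Nf-M\bar f+\Pi f
$$
*is invertible on $\mathcal H$. It satisfies $\Pi L=\Pi$ and $\|L^{-1}\|\le C(1+|M|)$, with $C$ independent of $M$.*

*Proof.* For $e\in S^4$, the variable $t=e\cdot p$ has density $\frac34(1-t^2)$ on $[-1,1]$. Hence $s=(1-t)/2$ has density $6s(1-s)$ on $[0,1]$. Put $Y=-4\log s$. From $\int_0^1s^n(-\log s)^kds=k!/(n+1)^{k+1}$ we get
$$
\int Y\,d\sigma=24\Big(\frac14-\frac19\Big)=\frac{10}3,\qquad
\int Yt\,d\sigma=\frac{10}3-48\Big(\frac19-\frac1{16}\Big)=1,
$$
$$
\int Y^2d\sigma=192\Big(\frac18-\frac1{27}\Big)=\frac{152}9 .
$$
Define
$$
\kappa(t)=-4\log\frac{1-t}2-\frac{10}3-5t .
$$
Then $\kappa(e\cdot p)$ is orthogonal to $1$ and to $e\cdot p$. By reflection, it is also orthogonal to $e'\cdot p$ whenever $e'\perp e$. Therefore
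$$
\kappa(e\cdot p)\perp1,p_1,\dots,p_5,\qquad
\|\kappa(e\cdot p)\|^2=\frac{152}9-\frac{100}9-5=\frac79. \tag{2}
$$
Let $K$ be the symmetric integral operator on $L^2(\sigma)$ with kernel $\kappa(p(z)\cdot p(w))$. By (2) and the Cauchy–Schwarz inequality,
$$
\|Kf\|\le\|Kf\|_\infty\le\sqrt{7/9}\,\|f\| .
$$
Moreover, $K$ annihilates $1,p_1,\dots,p_5$, and its range is orthogonal to these functions.

Put $\eta=\kappa(q)$. The identities
$$
\frac{1-q(z)}2=\frac1{1+|z|^2},\qquad
\frac{1-p(z)\cdot p(w)}2=\frac{|z-w|^2}{(1+|z|^2)(1+|w|^2)}
$$
give $\ell=\frac{10}3+5q+\eta$ and
$$
-8\log|z-w|=\kappa(p(z)\cdot p(w))+5\,p(z)\cdot p(w)+\tfrac{10}3-\ell(z)-\ell(w).
$$
Integrating against $f(w)\,d\sigma(w)$, we obtain
$$
Nf=Kf+\Pi f+5\langle f,q\rangle q-(5q+\eta)\bar f-\langle f,\ell\rangle. \tag{3}
$$
This proves (a). It also shows that $\Pi N=\Pi$, and hence $\Pi L=\Pi$.

Now write $f\in\mathcal H$ as $f=a+bq+v$, where $a,b\in\mathbb R^m$ and the components of $v$ are orthogonal to $1$ and $q$. Since $\langle f,\ell\rangle=\frac{10}3a+b+\langle v,\eta\rangle$, formula (3) gives
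$$
Lf=\Big[b+\tfrac{13}3a-Ma+\langle v,\eta\rangle\Big]+5a\,q+\big[(I-K)v+a\eta\big].
$$
Decompose $h=a'+b'q+v'$ in the same way. The equation $Lf=h$ is triangular, and its unique solution is
$$
a=\frac{b'}5,\qquad v=\sum_{n\ge0}K^n(v'-a\eta),\qquad b=a'-\tfrac{13}3a+Ma-\langle v,\eta\rangle .
$$
The series converges because $\|K\|\le\sqrt{7/9}<1$. These formulas give the bound on $L^{-1}$. ∎

## 3. The equation for the density

### Notation

Fix $r>0$ so small that the balls $B(x^j,3r)$ are disjoint and contained in $\Omega$, and $X$ is the only critical point of $W$ in $\mathcal B=\{\xi:|\xi-X|\le r\}$. Partition $\Omega$ by taking $\Omega_j=B(x^j,3r)$ for $j<m$ and letting $\Omega_m$ be the rest. Then $B(\xi_j,2r)\subset\Omega_j$ for all $j$ and all $\xi\in\mathcal B$.

Write $\rho^4=384\,\varepsilon^4$ and $\Lambda=|\log\varepsilon|$. From now on $\varepsilon>0$ is small, and all constants are independent of $\varepsilon$ and of $\xi\in\mathcal B$.

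Put $H_{jj}=R$, and $H_{jk}=G$ for $j\ne k$. By (F1), $H_{jk}$ and its first and second derivatives are uniformly bounded on $\Omega_j\times B(\xi_k,r)$. Define
$$
E_j(x)=\sum_kH_{jk}(x,\xi_k),\qquad \mu_j=\varepsilon\,e^{E_j(\xi_j)/4},\qquad
\tau_jz=\xi_j+\mu_jz,\qquad D_j=\tau_j^{-1}(\Omega_j).
$$
Thus $\mu_j$ is comparable to $\varepsilon$, and
$$
\varepsilon|z|\le C\ \text{ on }D_j,\qquad \varepsilon|z|\ge1/C\ \text{ off }D_j. \tag{4}
$$
The symmetry of $G$ and $R$ gives
$$
\nabla_{\xi_j}W(\xi)=2\nabla E_j(\xi_j). \tag{5}
$$

### Reformulation

For $f\in\mathcal H$ and $x\in\Omega$, let
$$
Sf(x)=\sum_k\int_{D_k}G(x,\tau_kw)f_k(w)\,d\sigma(w).
$$
Equivalently,
$$
Sf=\int_\Omega G(\cdot,y)F(y)\,dy,\qquad
F=\sum_k\frac{6}{\pi^2\mu_k^4}\,1_{\Omega_k}\,(e^{-\ell}f_k)\circ\tau_k^{-1}\in L^2(\Omega). \tag{6}
$$

We look for a solution of the form $u=S(\mathbf 1+f)$, where $\mathbf 1=(1,\dots,1)$. By (F2), $u$ satisfies the boundary conditions, and
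$$
(\Delta^2u)\circ\tau_j=384\,\mu_j^{-4}e^{-\ell}(1+f_j)\quad\text{on }D_j.
$$
We want the right-hand side to equal $384\,\varepsilon^4e^{u\circ\tau_j}$. On $D_j$ define
$$
Q_j=\varepsilon^4\mu_j^4\exp\big(\ell+(S\mathbf 1)\circ\tau_j\big),\qquad (Af)_j=(Sf)\circ\tau_j,
$$
and extend both functions by zero to $\mathbb R^4$. Then $u$ solves (1) as soon as
$$
\mathbf 1+f=Q\,e^{Af}, \tag{7}
$$
where products and exponentials are taken componentwise. Such a solution is smooth on $\overline\Omega$ by iterating (F2). It is positive because $G>0$.

### Estimates

The leading parts of $Q$ and $A$ are $\mathbf 1+\gamma$ and $A_0$, where
$$
\gamma_j(z)=\mu_j\nabla E_j(\xi_j)\cdot z,\qquad A_0f=Nf+M\bar f,\qquad
M_{jk}=H_{jk}(\xi_j,\xi_k)-8\delta_{jk}\log\mu_j .
$$
Note that $\|\gamma\|\le C\varepsilon$ and $|M|\le C\Lambda$.

**Lemma 2.**

(a) *$S\mathbf 1(x)=-4\log(\mu_j^2+|x-\xi_j|^2)+E_j(x)+O(\varepsilon^{3/2})$, uniformly for $x\in\Omega_j$.*

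(b) *$\|Q\|_\infty\le C$ and $\|Q-\mathbf 1-\gamma\|\le C\varepsilon^{3/2}$.*

(c) *$\|Af\|_\infty\le C\Lambda\|f\|$ and $\|(A-A_0)f\|\le C\varepsilon\Lambda\|f\|$ for all $f\in\mathcal H$.*

*Proof.* Fix $x=\tau_jz\in\Omega_j$. Define a remainder $\theta_k(y)$, for $y\in\mathbb R^4$, by
$$
1_{\Omega_k}(y)G(x,y)=-8\delta_{jk}\log|x-y|+H_{jk}(x,\xi_k)+\nabla_yH_{jk}(x,\xi_k)\cdot(y-\xi_k)+\theta_k(y).
$$
For $|y-\xi_k|<r$, Taylor's formula gives $|\theta_k(y)|\le C|y-\xi_k|^2\le C|y-\xi_k|^{3/2}$. Elsewhere, (F1) gives $|\theta_k(y)|\le C(1+|y|+|\log|x-y||)$. The image of $\sigma$ under $\tau_k$ has density at most $C\varepsilon^4|y-\xi_k|^{-8}$. Hence, uniformly in $x$,
$$
\|\theta_k\circ\tau_k\|^2\le C\varepsilon^3\int|w|^3d\sigma
+C\varepsilon^4\int_{|y-\xi_k|\ge r}\frac{1+|y|^2+\log^2|x-y|}{|y-\xi_k|^8}\,dy\le C\varepsilon^3 .
$$
In the definition of $\theta_k$, put $y=\tau_kw$, integrate against $f_k(w)\,d\sigma(w)$ and sum over $k$. Since $|x-\tau_jw|=\mu_j|z-w|$, we obtain
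$$
\begin{aligned}
Sf(x)={}&Nf_j(z)-8\bar f_j\log\mu_j+\sum_kH_{jk}(x,\xi_k)\bar f_k\\
&+\sum_k\mu_k\nabla_yH_{jk}(x,\xi_k)\cdot\int wf_k(w)\,d\sigma(w)+O(\varepsilon^{3/2}\|f\|).
\end{aligned} \tag{8}
$$

(a) Take $f=\mathbf 1$ in (8), and use $N1=-\ell$ and $\int w\,d\sigma=0$.

(b) By (a) and the choice of $\mu_j$,
$$
Q_j(z)=\exp\big(E_j(\tau_jz)-E_j(\xi_j)+O(\varepsilon^{3/2})\big)\quad\text{on }D_j. \tag{9}
$$
So $Q$ is bounded. Moreover,
$$
|Q_j(z)-1-\gamma_j(z)|\le C\varepsilon^{3/2}(1+|z|^{3/2})\quad\text{on }\mathbb R^4 .
$$
For $\mu_j|z|<r$, this follows from (9) and Taylor's formula. For $\mu_j|z|\ge r$, the left-hand side is at most $C(1+\varepsilon|z|)\le C(\varepsilon|z|)^{3/2}$. Since $|z|^{3/2}\in L^2(\sigma)$, (b) follows.

(c) For $x=\tau_jz\in\Omega_j$ we have $|H_{jk}(x,\xi_k)-H_{jk}(\xi_j,\xi_k)|\le C|x-\xi_j|\le C\varepsilon|z|$. So (8) gives
$$
|(Af-A_0f)_j(z)|\le C\varepsilon(1+|z|)\|f\|\quad\text{on }D_j .
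$$
Also $\ell(z)\le8\Lambda+4\log(1+\varepsilon^2|z|^2)\le 8\Lambda+8\varepsilon|z|$. So Lemma 1(a) gives
$$
|(A_0f)_j(z)|\le C(\Lambda+\varepsilon|z|)\|f\|\quad\text{on }\mathbb R^4 .
$$
Recall that $(Af)_j=0$ off $D_j$. Together with (4), the last two bounds yield
$$
|(Af)_j(z)|\le C\Lambda\|f\|,\qquad |(Af-A_0f)_j(z)|\le C\varepsilon\Lambda(1+|z|)\|f\|
$$
on all of $\mathbb R^4$. Since $|z|\in L^2(\sigma)$, (c) follows. ∎

## 4. Proof of the theorem

For each $\xi\in\mathcal B$ we first solve the modified equation
$$
\mathbf 1+f+\Pi f=Q\,e^{Af}. \tag{10}
$$
We then choose $\xi$ so that $\Pi f=0$.

**Step 1: contraction.** Let $L=I-A_0+\Pi$. By Lemma 1(b), $\|L^{-1}\|\le C\Lambda$. Equation (10) is equivalent to
$$
f=T_\xi f:=L^{-1}\big(\gamma+\Phi(f)\big),\qquad \Phi(f)=Qe^{Af}-\mathbf 1-\gamma-A_0f .
$$
Since $A$ is bounded from $\mathcal H$ to $L^\infty$, the map $\Phi:\mathcal H\to\mathcal H$ is smooth, and
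$$
\Phi'(f)h=(Qe^{Af}-\mathbf 1)\,Ah+(A-A_0)h .
$$
On the ball $\|f\|\le\varepsilon\Lambda^2$, Lemma 2 gives $\|Af\|_\infty\le C\varepsilon\Lambda^3$, and therefore $\|Qe^{Af}-\mathbf 1\|\le C\varepsilon\Lambda^3$. It also gives $\|\Phi(0)\|\le C\varepsilon^{3/2}$. Hence, on this ball,
$$
\|\Phi'(f)\|\le C\varepsilon\Lambda^4,\qquad
\|\Phi(f)\|\le C\varepsilon^{3/2}+C\varepsilon^2\Lambda^6\le C\varepsilon^{3/2}. \tag{11}
$$
Thus $\|T_\xi f\|\le C\varepsilon\Lambda$, and $T_\xi$ has Lipschitz constant at most $C\varepsilon\Lambda^5$. For small $\varepsilon$, it is a $\frac12$-contraction of the ball into itself. Let $f^\xi$ be its fixed point.

**Step 2: continuity in $\xi$.** Fix $\varepsilon$. Since
$$\|f^{\xi'}-f^\xi\|\le2\|T_{\xi'}f^\xi-T_\xi f^\xi\|,$$
it suffices to show that $\xi\mapsto T_\xi f$ is continuous for each fixed $f$ in the ball. The terms $\gamma$, $A_0$ and $L^{-1}$ are continuous in $\xi$ by their definitions.

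Translations and dilations are strongly continuous on $L^2(\mathbb R^4)$. So, by (6) and (F2), $S(\mathbf 1+f)\in C(\overline\Omega)$ depends continuously on $\xi$. Consequently
$$
Q_je^{(Af)_j}=1_{D_j}\,\varepsilon^4\mu_j^4\exp\big(\ell+S(\mathbf 1+f)\circ\tau_j\big)
$$
converges pointwise as $\xi'\to\xi$, outside the null set $\tau_j^{-1}(\partial\Omega_j)$. It is uniformly bounded by Lemma 2, so it also converges in $L^2(\sigma)$. Hence $\xi\mapsto f^\xi$ is continuous.

**Step 3: choice of $\xi$.** Define the continuous map $\Gamma_\varepsilon:\mathcal B\to\mathbb R^{4m}$ by
$$
\Gamma_\varepsilon(\xi)_{j,i}=\frac8{\mu_j}\langle f^\xi_j,p_i\rangle,\qquad 1\le j\le m,\quad1\le i\le4 .
$$
Apply $\Pi$ to the equation $Lf^\xi=\gamma+\Phi(f^\xi)$. Since $\Pi L=\Pi$, (11) gives
$$
\Pi f^\xi=\Pi\gamma+O(\varepsilon^{3/2}).
$$
For $i,k\le4$, symmetry gives
$$
\langle z_k,p_i\rangle=\frac{\delta_{ik}}2\int\frac{|z|^2}{1+|z|^2}\,d\sigma
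=\frac{\delta_{ik}}2\int\frac{1+q}2\,d\sigma=\frac{\delta_{ik}}4 .
$$
So $\langle\gamma_j,p_i\rangle=\frac14\mu_j\,\partial_iE_j(\xi_j)$, and (5) yields
$$
\Gamma_\varepsilon=\nabla W+O(\varepsilon^{1/2})\quad\text{uniformly on }\mathcal B. \tag{12}
$$

By hypothesis, $\nabla W$ does not vanish on $\partial\mathcal B$ and has nonzero degree on $\mathcal B$. By homotopy invariance, the same holds for $\Gamma_\varepsilon$ for every small $\varepsilon$. So $\Gamma_\varepsilon$ has a zero $\xi^\varepsilon\in\mathcal B$. At $\xi=\xi^\varepsilon$ we have $\Pi f^\xi=0$, and (10) reduces to (7). Therefore
$$
u_\rho=S(\mathbf 1+f^{\xi^\varepsilon})
$$
is a smooth positive solution of (1).

**Step 4: the limit.** By (12), $\nabla W(\xi^\varepsilon)\to0$. Since $X$ is the only critical point in $\mathcal B$, we get $\xi^\varepsilon\to X$. By Lemma 2(c), $|Sf^{\xi^\varepsilon}|\le C\varepsilon\Lambda^3$ on $\Omega$. So Lemma 2(a) gives, uniformly on each $\Omega_j$,
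$$
u_\rho(x)=-4\log\big(\mu_j^2+|x-\xi_j^\varepsilon|^2\big)+R(x,\xi^\varepsilon_j)+\sum_{k\ne j}G(x,\xi^\varepsilon_k)+O(\varepsilon\Lambda^3).
$$
Hence $v_\rho=u_\rho-\sum_jG(x^j,\cdot)$ tends to $0$ locally uniformly in $\Omega\setminus\{x^1,\dots,x^m\}$.

On that set, $\Delta^2v_\rho=\rho^4e^{u_\rho}$. If $v_\rho\to0$ in $C^n_{\rm loc}$, then $\rho^4e^{u_\rho}\to0$ in $C^n_{\rm loc}$, and (F3) gives $v_\rho\to0$ in $C^{n+3}_{\rm loc}$. By induction, the convergence holds for every $n$. ∎

**Remark (variable coefficient).** The proof also covers the equation $\Delta^2u=\rho^4Ve^u$ of [1, Section 10], where $0\le V\in C^\infty(\overline\Omega)$, $V(x^j)>0$, and $W$ is replaced by $W+2\sum_j\log V(\xi_j)$. Choose $r$ so that also $V>0$ on each $\overline B(x^j,3r)$. Insert the factor $V\circ\tau_j$ in the definition of $Q_j$, and set
$$
\mu_j^4=\varepsilon^4V(\xi_j)e^{E_j(\xi_j)},\qquad \gamma_j(z)=\mu_j\nabla(E_j+\log V)(\xi_j)\cdot z .
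$$
Then (9) acquires the factor $V(\tau_jz)/V(\xi_j)$, and (5) holds with $E_j+\log V$ in place of $E_j$. The rest of the proof is unchanged.

## References

[1] S. Baraket, M. Dammak, T. Ouni, F. Pacard, *Singular limits for a 4-dimensional semilinear elliptic problem with exponential nonlinearity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007), 875–895. Numbering follows arXiv:math/0604365.

[2] S. Baraket, F. Pacard, *Construction of singular limits for a semilinear elliptic equation in dimension 2*, Calc. Var. Partial Differential Equations 6 (1998), 1–38.

[3] W. Chen, S. Deng, *Concentration, local uniqueness, and Morse index of multi-bubble solutions for a critical exponential biharmonic Choquard equation*, arXiv:2608.03321 (2026).

[4] M. Clapp, C. Muñoz, M. Musso, *Singular limits for the bi-Laplacian operator with exponential nonlinearity in $\mathbb R^4$*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 1015–1041. Numbering follows arXiv:0709.2878.

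[5] J. Dávila, M. del Pino, Y. Sire, *Nondegeneracy of the bubble in the critical case for nonlocal equations*, Proc. Amer. Math. Soc. 141 (2013), 3865–3870.

[6] M. del Pino, M. Kowalczyk, M. Musso, *Singular limits in Liouville-type equations*, Calc. Var. Partial Differential Equations 24 (2005), 47–81.

[7] P. Esposito, M. Grossi, A. Pistoia, *On the existence of blowing-up solutions for a mean field equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005), 227–257.

[8] F. Gazzola, H.-C. Grunau, G. Sweers, *Polyharmonic Boundary Value Problems*, Lecture Notes in Mathematics 1991, Springer, 2010.

[9] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[10] F. Morlando, *Singular limits in higher order Liouville-type equations*, arXiv:1504.00170 (2015).

[11] B. Turkington, *On steady vortex flow in two dimensions, I*, Comm. Partial Differential Equations 8 (1983), 999–1030.
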